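\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\alg}{\textsf{Local-Sweep}\xspace}
\newcommand{\sweep}{\textsf{Sweep}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}

\title{Tight Bounds for Set Cover and Network Design with\\ Known, Predicted, and Unknown Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online problems with deadlines in which the cost of a service is an arbitrary monotone subadditive function of the items served. Set cover, Steiner tree, and facility location with deadlines are all of this form. On $n$ items, logarithmic competitive ratios are possible when deadlines are known, while $\Omega(\sqrt n)$ is unavoidable when they are not. We determine the optimal ratio across this whole range, in the model where each request comes with a predicted deadline.

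The answer is $\Theta(\log n+\min(\eta^{1/3},\sqrt n))$, where $\eta$ is the largest number of item pairs that the predictions misorder at any one time. The upper bound is achieved by a deterministic algorithm that does not know $\eta$. Its two terms add, so $O(\log^3 n)$ misordered pairs cost only a constant factor. The algorithm runs in polynomial time for rooted Steiner tree, metric facility location, and all submodular costs. The lower bound holds for randomized algorithms on unweighted set cover. In particular, set cover with known deadlines has competitive ratio $\Theta(\log n)$ on $n$ elements, which improves the lower bound of $\Omega(\log n/\log\log n)$.
\end{abstract}

\section{Introduction}

A provider who may postpone a request until its deadline can wait for other requests and serve them together. How much this saves depends on the cost of serving a batch. In \defn{set cover with deadlines}, requests are for elements, and a batch costs as much as the cheapest collection of sets covering it. In \defn{Steiner tree with deadlines}, requests are for vertices, and a batch costs as much as the cheapest tree joining them to a root. In \defn{facility location with deadlines}, a service opens facilities and connects each requested location to one of them. Nothing bought for one service lasts until the next.

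In each example there are $n$ items, and serving a set $I$ of items costs $f(I)$ for a monotone subadditive function $f$. This paper asks for the best competitive ratio achievable for all such functions, and how it depends on what is known about the deadlines.

\paragraph{Clairvoyance and Nonclairvoyance.}
A \defn{clairvoyant} algorithm learns each deadline when the request arrives. For this setting, Carrasco et al.~\cite{CPSV} gave bounds logarithmic in the number of requests. Azar and Touitou~\cite{AT} gave a framework for network design whose ratio is logarithmic in the number of edges or sets. Following earlier work on set cover with delay~\cite{ACKT}, Touitou~\cite{T21} proved a lower bound of $\Omega(\log n/\log\log n)$ for set cover with deadlines, leaving a gap of $\log\log n$.

A \defn{nonclairvoyant} algorithm learns a deadline only when it is reached. Here $\Omega(\sqrt n)$ is a lower bound even for very simple costs~\cite{AGGP,LUX}. Touitou~\cite{T23} matched it up to logarithmic factors for several network design problems, and Ezra et al.~\cite{ELPRU} obtained $O(\sqrt{n\log n})$ for every subadditive cost.

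\paragraph{Predicted Deadlines.}
Algorithms with predictions~\cite{LV} offer a way to move between these two settings. The closest work to ours is that of Dinitz, Fineman, and Umboh~\cite{DFU}, who attach a predicted deadline to each request. They study the Joint Replenishment Problem (JRP), where $f(I)=w_0+\sum_{i\in I}w_i$ for nonempty $I$. Their ratio is $O(\min(\eta^{1/3}\log^{2/3}n,\sqrt\eta,\sqrt n))$, for the error $\eta$ described below. They suggest Cardinality JRP and Multi-Level Aggregation as future directions, and do not consider set cover, network design on general graphs, or general subadditive costs. For these problems we know of no earlier bound below $\sqrt n$ that tolerates errors in the deadlines.

\subsection*{Error Metric}
We use the metric of~\cite{DFU}. Two requests are inverted if their true deadlines and their predicted deadlines come in opposite orders. At each time we count the pairs of items that carry inverted requests whose windows both contain that time. The largest such count is the number $\eta$ of \defn{instantaneous item inversions}. It is less than $n^2$, however long the input is.

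\subsection{Our Results}

Our main result is an algorithm for every subadditive cost. It accesses $f$ through a $\gamma$-approximate prize-collecting oracle (Definition~\ref{def:oracle}). Exhaustive search gives $\gamma=1$ for any $f$.

\begin{theorem}\label{thm:main}
For every monotone subadditive cost function on $n$ items, there is a deterministic algorithm for predicted deadlines with competitive ratio
\[
O\bigl(\gamma\cdot(\log n+\min(\eta^{1/3},\sqrt n))\bigr).
\]
It does not know $\eta$, and it makes polynomially many oracle calls.
\end{theorem}

The bound is best possible for all values of both parameters.

\begin{theorem}\label{thm:lb}
For all sufficiently large $n$ and all $\eta\ge1$, there is an unweighted set system on $n$ elements on which every randomized algorithm has competitive ratio $\Omega(\log n+\min(\eta^{1/3},\sqrt n))$, over inputs with at most $\eta$ instantaneous item inversions. The $\Omega(\log n)$ term holds for clairvoyant algorithms.
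\end{theorem}

Thus the optimal ratio is $\Theta(\log n)$ until $\eta$ reaches $\log^3n$. It then grows as $\eta^{1/3}$, and it levels off at $\Theta(\sqrt n)$ once $\eta$ reaches $n^{3/2}$. Known offline algorithms make the upper bound efficient.

\begin{corollary}\label{cor:poly}
The ratio $O(\log n+\min(\eta^{1/3},\sqrt n))$ is achievable in polynomial time for rooted Steiner tree, metric facility location, and every monotone submodular cost. For set cover with sets of size at most $\Delta$, it is achievable in polynomial time with an extra factor of $O(1+\log\Delta)$.
\end{corollary}

Submodular costs include JRP, Cardinality JRP, and Multi-Level Aggregation. Tightness, however, refers to the class of all subadditive costs, and particular costs in the class can be easier.

\subsubsection{Techniques and Approach}

We start from two ideas of~\cite{DFU}. The first is to work in phases and \emph{freeze} the eligible requests when a phase begins. All frozen requests are pending at the same moment, so their inversions all count toward $\eta$. The second is that many wasted services in one phase imply a \emph{product} number of inversions: each request that expired is inverted with each request that was wrongly placed ahead of it.

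\paragraph{Greedy prefixes fail.}
The algorithm of~\cite{DFU} serves an affordable prefix of the frozen items in predicted order. It obtains the exponent $1/3$ by grouping items of similar cost. For general costs this is not enough. Take items $r_1,\dots,r_s$ that lie in one common set, and items $b_1,\dots,b_s$ that lie only in singleton sets. Every set costs~$1$. In each round, request all items with predicted order $r_1,b_1,r_2,b_2,\dots$. The $r_i$ expire during the round, and the $b_i$ expire only after the last round. A rule that serves just the items of a constant-cost prefix pays $\Omega(s)$ per round, while over many rounds the optimum pays $O(1)$ per round. Here $\eta=\Theta(s^2)$, and all items have the same cost.

\paragraph{Improved algorithm.}
We let a service skip items at a penalty. A \emph{sweep} with tolerance $N$ finds the longest prefix that is affordable when about $N$ items may be skipped. Suppose the frozen requests that expire during the phase are cheap to serve together. Then few of them are skipped, because serving them would have been cheaper than their penalties. Those beyond the prefix are all preceded by more than $N$ items that have not expired. So $s$ forced services against tolerance $s^2$ give $\Omega(s^3)$ inversions. If there are not that many inversions, the expired requests must be expensive, and the optimum pays for them too.

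To handle an unknown cost scale, we pass leftover requests to phases with doubling budgets, as Azar and Touitou~\cite{AT} do with request levels. The use of Lagrangian prize-collecting algorithms for unknown deadlines is due to Touitou~\cite{T23}. A direct combination of these tools would lose $\eta^{1/3}$ at each of $\log n$ levels. We avoid this by tying the budget of a phase to the cost of its individual items. The loss is then close to $\eta^{1/3}$ only for phases that allow about $\eta^{1/3}$ forced services, and it falls off geometrically on both sides.

\subsubsection{Lower bound}
The $\Omega(\log n)$ bound is a recursive construction, in the spirit of~\cite{CPSV,ACKT,T21}. At each node of a binary tree over time, the right half uses one of many variants, chosen at random. Giving each sequence of variants its own elements would make the logarithm of the number of elements too large by a $\log\log n$ factor. We instead encode the sequence as the graph of a low-degree polynomial, so that all sequences share a small pool of elements. The $\Omega(\eta^{1/3})$ bound is the familiar nonclairvoyant construction~\cite{AGGP,LUX}, with its inversions counted in the manner of~\cite{DFU}.

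\subsection{Paper Outline}
Section~\ref{sec:prelim} gives the definitions. Section~\ref{sec:alg} presents and analyzes our algorithm, which has one parameter. Section~\ref{sec:combine} combines two settings of this parameter to prove Theorem~\ref{thm:main}. Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}.

\section{Preliminaries and Notation}\label{sec:prelim}

There is a set $U$ of $n\ge2$ items and a function $f:2^U\to\mathbb R_{\ge0}$ with $f(\emptyset)=0$. The function is monotone, and $f(I\cup J)\le f(I)+f(J)$ for all $I,J$. We write $f(i)$ for $f(\{i\})$. We assume $f(i)>0$, since requests on an item of cost zero can be served on arrival. Logarithms are base $2$.

A request $q$ has an item $v_q$, an arrival time $a_q$, and a deadline $d_q\ge a_q$. Its \defn{window} is $[a_q,d_q]$. For a set $Q$ of requests, $v(Q)$ is the set of their items. Serving $I\subseteq U$ costs $f(I)$ and serves all pending requests on items of $I$. Every request must be served within its window, and $\OPT$ is the least total cost of doing so. At any one time, arrivals are processed first, and then deadlines are processed one by one.

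\subsection*{Deadline Predictions}
Each request arrives with a predicted deadline. The \defn{predicted order} sorts requests by this value, with ties broken by order of arrival. The algorithm learns $d_q$ at time $d_q$, and only if $q$ is still pending then. This is the limited information model of~\cite{DFU}.

\begin{definition}[Instantaneous item inversions]
Requests $q,q'$ on different items are \defn{inverted} if $d_q<d_{q'}$ but $q'$ precedes $q$ in the predicted order. Let $\eta_t$ be the number of unordered pairs $\{v_q,v_{q'}\}$ such that $q,q'$ are inverted and both windows contain $t$. Set $\eta=\max(1,\max_t\eta_t)$.
\end{definition}

\subsection*{Access to the Cost Function}
We assume that single items can be served at their exact cost $f(i)$. For larger sets we use the following oracle.

\begin{definition}[Lagrangian oracle]\label{def:oracle}
Let $\gamma\ge1$. Given $P\subseteq U$ and a penalty $\pi>0$, the oracle returns a set $A\subseteq P$ and a way to serve it at cost $c(A)\ge f(A)$, such that
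\begin{equation}\label{eq:oracle}
c(A)+\gamma\pi|P\setminus A|\ \le\ \gamma\cdot\min_{X\subseteq P}\bigl(f(X)+\pi|P\setminus X|\bigr).
\end{equation}
We call the left side the \defn{value} of the answer.
\end{definition}

Polynomial-time oracles are known with $\gamma=1$ for submodular $f$~\cite{GLS}, $\gamma=2$ for rooted Steiner tree~\cite{GW,CRW}, $\gamma=3$ for metric facility location~\cite{CKMN}, and $\gamma=1+\frac12+\dots+\frac1\Delta$ for set cover~\cite{KPS}. In all these cases single items can be served optimally in polynomial time. Corollary~\ref{cor:poly} therefore follows from Theorem~\ref{thm:main}.

\section{Main Upper Bound: the \alg Algorithm}\label{sec:alg}

\paragraph{Algorithm description.}
The algorithm has a parameter $R\in\{0,1,2,\dots\}\cup\{\infty\}$. The \defn{class} of an item $i$, and of every request on it, is the integer $a$ with $2^{a-1}<f(i)\le2^a$.

Each \defn{phase} $\varphi$ has a budget $B_\varphi$ and admits certain classes. It also keeps a set $T_\varphi$ of \defn{triggers}, which are items and initially number zero. There are two kinds of phases.
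\begin{itemize}
\item A \defn{private} phase of class $a$ and rank $r$, where $0\le r\le R$, has budget $2^{a+r}$ and admits only class $a$. It becomes \defn{exhausted} when $|T_\varphi|=2^r$.
\item A \defn{shared} phase with budget $2^j$ admits all classes $a\le j-R-1$. It becomes \defn{exhausted} when $\sum_{i\in T_\varphi}f(i)\ge2^j$.
\end{itemize}
Two phases have the same \defn{type} if they are private with the same class and rank, or shared with the same budget. The \defn{successor} of a private phase of rank $r<R$ is a new private phase of the same class and rank $r+1$. The successor of any other phase is a new shared phase with twice its budget. In both cases the successor has budget $2B_\varphi$ and admits every class that $\varphi$ admits. If $R=\infty$, all phases are private.

A request is unowned when it arrives. Later it may be \defn{owned} by one phase at a time. Algorithm~\ref{alg:main} gives the rules. Phases opened in line~\ref{line:primary} are called \defn{primary}.

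\begin{algorithm}[ht]
\caption{\alg with parameter $R$}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Deadline}{$q$}\Comment{the deadline of a pending request $q$ is reached}
  \State serve the item $v_q$
  \If{$q$ was unowned}
    \State \Call{Open}{a new private phase of rank $0$ and the class of $q$}\label{line:primary}
  \Else
    \State add $v_q$ to $T_\varphi$, where $\varphi$ is the phase that owned $q$
    \State \textbf{if} $\varphi$ is now exhausted \textbf{then} \Call{Open}{the successor of $\varphi$}
  \EndIf
\EndProcedure
\Procedure{Open}{$\varphi$}
  \State \emph{freeze} all pending requests of admitted classes not owned by a phase of budget $>B_\varphi$
  \State list their items as $V_\varphi$, sorted by each item's first frozen request in predicted order
  \State $\sweep(V_\varphi,1,B_\varphi)$
  \If{$\varphi$ is private of rank $r$}
    \State \textbf{for} $e=0,\dots,r$ \textbf{do} $\sweep\bigl(V_\varphi,\,4^{r-e},\,B_\varphi/(e+1)^2\bigr)$
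  \EndIf
  \State make $\varphi$ the owner of every frozen request that is still pending
\EndProcedure
\Procedure{\sweep}{$V,N,b$}\Comment{list $V$, tolerance $N$, allowance $b$}
  \State run the oracle with penalty $\pi=b/N$ on every prefix of $V$, including the empty one
  \State let $P$ be the longest prefix whose answer $A$ has value at most $2\gamma b$
  \State serve $A$ and set $Z=P\setminus A$
  \While{the oracle on $Z$ with penalty $\pi$ returns a nonempty set $A'$}
    \State serve $A'$ and remove it from $Z$
  \EndWhile
\EndProcedure
\end{algorithmic}
\end{algorithm}

All sweeps of a phase are given the same list $V_\varphi$. The algorithm is feasible because it serves every pending request whose deadline is reached.

\paragraph{Overview of analysis.}
Each phase costs $O(\gamma)$ times its budget, and each phase that is not primary succeeds an exhausted phase with half its budget. So it suffices to bound the budgets of primary and exhausted phases. Primary phases are easy. For an exhausted phase, we use the bound on inversions to show that the frozen requests that expired during the phase are expensive to serve. We then charge the budget to the optimal services that serve these requests.

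For use in Section~\ref{sec:combine}, we allow pending requests to be \defn{withdrawn} at arbitrary moments, at no cost to the algorithm. A withdrawn request simply stops being pending. The quantities $\OPT$ and $\eta$ always refer to the full input.

\subsection{Useful Properties}

Nothing in this subsection depends on the quality of the predictions.

\begin{lemma}\label{lem:sweep}
A call $\sweep(V,N,b)$ costs at most $2\gamma b$. When it ends, every $X\subseteq Z$ satisfies $f(X)\ge\pi|X|$.
\end{lemma}
\begin{proof}
Consider a call to the oracle inside the loop. Taking $X=\emptyset$ in~\eqref{eq:oracle} gives $c(A')\le\gamma\pi|A'|$. The sets $A'$ are disjoint subsets of $P\setminus A$. So the total cost is at most $c(A)+\gamma\pi|P\setminus A|\le2\gamma b$.

The last call returns the empty set. For every $X\subseteq Z$, inequality~\eqref{eq:oracle} then gives $\pi|Z|\le f(X)+\pi|Z\setminus X|$, which is the second claim.
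\end{proof}

\begin{prop}\label{prop:basic}
The following hold for every phase $\varphi$.
\begin{enumerate}
\item No item is added to $T_\varphi$ twice, and no item of $T_\varphi$ was served by a sweep of $\varphi$.
\item If $\varphi$ becomes exhausted, then once its successor is open, every pending request of a class admitted by $\varphi$ is owned by a phase of budget at least $2B_\varphi$. For such a request, this remains true as long as it is pending.
\end{enumerate}
\end{prop}
\begin{proof}
A phase acquires requests only when it opens, and serving an item serves all its pending requests. This gives the first claim.

The successor admits the classes of $\varphi$ and has budget $2B_\varphi$. It freezes each pending request of these classes unless that request already has an owner with a larger budget. By the freezing rule, the budget of a request's owner never decreases. This gives the second claim.
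\end{proof}

In particular, an exhausted phase owns no requests and receives no further triggers.

\begin{lemma}\label{lem:cost}
The cost of \alg is at most
\[
8\gamma\Bigl(\sum_{\varphi\text{ primary}}B_\varphi+2\sum_{\varphi\text{ exhausted}}B_\varphi\Bigr).
\]
\end{lemma}
\begin{proof}
Assign to each phase its sweeps and its triggers. Assign to a primary phase also the service of the item whose deadline opened it.

Consider a private phase with budget $B$. By Lemma~\ref{lem:sweep}, its sweeps cost at most $2\gamma B\bigl(1+\sum_{e\ge0}(e+1)^{-2}\bigr)\le6\gamma B$. Its triggers cost at most $2^r2^a=B$, and the opening item, if any, costs at most $B$. A shared phase spends at most $2\gamma B$ on its sweep and at most $2B$ on triggers. Thus every phase costs at most $8\gamma B$. Each phase that is not primary is the successor of a distinct exhausted phase with half its budget.
\end{proof}

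\paragraph{Lower bounds on $\OPT$.}
Fix an optimal solution, and assign each request to one optimal service that serves it. Let $F_o$ be the cost of the optimal service $o$.

\begin{lemma}\label{lem:primary}
The budgets of the primary phases sum to at most $4\OPT$.
\end{lemma}
\begin{proof}
Suppose requests $q$ and then $q'$ open primary phases of the same class $a$. After the first of these phases opens, every pending request of class $a$ is owned. Since $q'$ is unowned at its deadline, it arrives after $d_q$. So the two windows are disjoint.

Hence an optimal service $o$ is assigned at most one such request from each class. If it is assigned one from class $a$, then $2^a<2F_o$ by monotonicity. The corresponding budgets $2^a$ sum to at most $4F_o$.
\end{proof}

\begin{definition}[Expired requests]
For an exhausted phase $\varphi$, let $t_\varphi$ be the time at which it became exhausted. Let $Q_\varphi$ be the set of requests frozen by $\varphi$ whose deadlines are at most $t_\varphi$, and let $E_\varphi=v(Q_\varphi)$.
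\end{definition}

The set $Q_\varphi$ may include requests that were served early or withdrawn, so the algorithm need not know it. Note that $T_\varphi\subseteq E_\varphi\subseteq V_\varphi$.

\begin{lemma}\label{lem:disjoint}
If $\varphi$ and $\varphi'$ are distinct exhausted phases of the same type, then every window in $Q_\varphi$ is disjoint from every window in $Q_{\varphi'}$.
\end{lemma}
\begin{proof}
Say $\varphi$ opens first. When $\varphi'$ opens, it freezes every request still owned by $\varphi$. So $\varphi$ must already have been exhausted by then. By Proposition~\ref{prop:basic}, no request that was pending at the moment of exhaustion can be frozen by $\varphi'$. Thus all requests in $Q_{\varphi'}$ arrive after $t_\varphi$, while all deadlines in $Q_\varphi$ are at most $t_\varphi$.
\end{proof}

The next lemma turns lower bounds on the cost of expired requests into a bound on budgets.

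\begin{lemma}\label{lem:charge}
Let $1\le\rho\le\mu$. Let $\mathcal P$ be a set of exhausted phases in which any two phases with the same budget have the same type. Suppose each $\varphi\in\mathcal P$ has a set $E'_\varphi\subseteq E_\varphi$ such that
\[
f(E'_\varphi)\ge B_\varphi/\rho\qquad\text{and}\qquad f(i)\ge B_\varphi/\mu\ \text{ for all }i\in E'_\varphi .
\]
Then $\sum_{\varphi\in\mathcal P}B_\varphi\le\rho\,(3+\log(\mu/\rho))\OPT$.
\end{lemma}
\begin{proof}
Let $\mathcal O_\varphi$ be the set of optimal services that are assigned a request of $Q_\varphi$ on an item of $E'_\varphi$. Together they serve all items of $E'_\varphi$. By monotonicity and subadditivity, $\sum_{o\in\mathcal O_\varphi}F_o\ge B_\varphi/\rho$. Therefore
\[
B_\varphi\le\sum_{o\in\mathcal O_\varphi}\min(B_\varphi,\rho F_o).
\]
Now fix $o$ and consider the phases with $o\in\mathcal O_\varphi$. By Lemma~\ref{lem:disjoint}, their budgets are distinct powers of two. Each budget is at most $\mu F_o$, because $o$ serves an item of $E'_\varphi$. Budgets of at most $\rho F_o$ contribute at most $2\rho F_o$ in total. At most $1+\log(\mu/\rho)$ budgets lie in $(\rho F_o,\mu F_o]$, and each contributes $\rho F_o$. Summing over $o$ completes the proof.
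\end{proof}

\subsection{Bounding Exhausted Phases by the Prediction Error}

The following lemma is the only place where inversions enter the analysis.

\begin{lemma}\label{lem:inv}
Let $\varphi$ be an exhausted phase that called $\sweep(V_\varphi,N,b)$. If $N\cdot|T_\varphi|\ge2\eta$ or $N\ge n$, then
\[
f(E_\varphi)\ \ge\ b\cdot\min\Bigl(1,\frac{|T_\varphi|}{2N}\Bigr).
\]
\end{lemma}
\begin{proof}
Write $V,E,T$ for $V_\varphi,E_\varphi,T_\varphi$, and suppose the inequality fails. Let $P$ be the prefix chosen by the sweep, and let $\pi=b/N$.

We first show that most triggers lie beyond $P$. No trigger was served by the sweep, so $T\cap P$ is contained in its final set $Z$. By Lemma~\ref{lem:sweep},
\[
|T\cap P|\le\frac{f(T\cap P)}{\pi}\le\frac{N f(E)}{b}<\frac{|T|}{2}.
\]
So $T'=T\setminus P$ has more than $|T|/2$ items. In particular, $P\ne V$.

Next we find many unexpired items ahead of $T'$. Let $P^+$ be $P$ together with the next item of $V$, and let $W=P^+\setminus E$. The oracle's answer on $P^+$ had value greater than $2\gamma b$. Taking $X=P^+\cap E$ in~\eqref{eq:oracle} gives $f(E)+\pi|W|>2b$. Since $f(E)<b$, we get $|W|>N$. This is impossible if $N\ge n$, so $N|T|\ge2\eta$.

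The sets $W$ and $T'$ are disjoint, since $T'\subseteq E$. Every item of $W$ therefore precedes every item of $T'$ in $V$. Take $i\in T'$ and $i'\in W$. Let $q$ be the request whose deadline added $i$ to $T$, and let $q'$ be the first frozen request on $i'$ in predicted order. By the way $V$ is sorted, $q'$ precedes $q$ in predicted order. Since $i'\notin E$, we have $d_{q'}>t_\varphi\ge d_q$. So $q$ and $q'$ are inverted.

Both requests were frozen by $\varphi$, so both windows contain the time at which $\varphi$ opened. At that time there are at least $|W||T'|>N|T|/2\ge\eta$ inverted item pairs, a contradiction.
\end{proof}

Let $g$ be the least nonnegative integer such that $8^g\ge2\eta$ or $4^g\ge n$. Then $g\ge1$ and
\[
2^g=O\bigl(\min(\eta^{1/3},\sqrt n)\bigr).
\]
The algorithm does not know $g$. However, every private phase of rank $r\ge g$ runs a sweep with tolerance $4^g$, namely the one with $e=r-g$.

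\begin{lemma}\label{lem:private}
The budgets of the exhausted private phases sum to $O\bigl(2^g+\min(R,\log n)^2\bigr)\OPT$.
\end{lemma}
\begin{proof}
Fix a rank $r$, and let $S_r$ be the total budget of the exhausted private phases of this rank. Each of them has $2^r$ distinct triggers, so $S_r=0$ unless $r\le\min(R,\log n)$. Among these phases the budget determines the class. Every item of $E_\varphi$ costs more than $B_\varphi/2^{r+1}$.

Suppose $1\le\rho\le2^{r+1}$, and $f(E_\varphi)\ge B_\varphi/\rho$ for all these phases. Then Lemma~\ref{lem:charge}, with $E'_\varphi=E_\varphi$ and $\mu=2^{r+1}$, gives
\begin{equation}\label{eq:rank}
S_r\le\rho\,(4+r-\log\rho)\OPT .
\end{equation}
We choose $\rho$ separately in three ranges.

\emph{Case 1: $r\le g$.} The set $E_\varphi$ is nonempty, so $\rho=2^{r+1}$ is valid. Then $S_r\le3\cdot2^{r+1}\OPT$. These ranks contribute $O(2^g)\OPT$.

\emph{Case 2: $r=g+e$ with $1\le e\le2g$.} Consider the sweep with $N=4^g$ and $b=B_\varphi/(e+1)^2$. By the choice of $g$, either $N\ge n$ or $N|T_\varphi|\ge8^g\ge2\eta$. Lemma~\ref{lem:inv} shows that we may take
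\[
\rho=(e+1)^2\max(1,2^{g-e+1}).
\]
This is at most $2^{r+1}$, because $(e+1)^2\le4^e$ and $(e+1)^2\le2^{e+2}\le2^{r+1}$. Since $\log\rho\ge g-e+1$, inequality~\eqref{eq:rank} gives
\[
S_{g+e}\le(e+1)^2(2e+3)\bigl(2^{g-e+1}+1\bigr)\OPT .
\]
Summing over $e$ gives $O(2^g+g^4)\OPT=O(2^g)\OPT$.

\emph{Case 3: $r>3g$.} If some phase of this rank is exhausted, then $n\ge2^r>4^g$. By the choice of $g$ we have $8^g\ge2\eta$, and so $|T_\varphi|=2^r\ge2\eta$. Lemma~\ref{lem:inv}, applied to the sweep with $N=1$ and $b=B_\varphi$, gives $f(E_\varphi)\ge B_\varphi$. With $\rho=1$ we obtain $S_r\le(4+r)\OPT$. These ranks contribute $O(\min(R,\log n)^2)\OPT$.
\end{proof}

\begin{lemma}\label{lem:shared}
If $R$ is finite and $\eta\le2^R$, then the budgets of the exhausted shared phases sum to $O(\log n)\OPT$.
\end{lemma}
\begin{proof}
Let $\varphi$ be an exhausted shared phase. Each item it admits costs at most $B_\varphi/2^{R+1}$, so $|T_\varphi|\ge2^{R+1}\ge2\eta$. Lemma~\ref{lem:inv} with $N=1$ gives $f(E_\varphi)\ge B_\varphi$.

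Let $E'_\varphi$ consist of the items of $E_\varphi$ that cost at least $B_\varphi/(2n)$. The other items cost at most $B_\varphi/2$ in total, so subadditivity gives $f(E'_\varphi)\ge B_\varphi/2$. Now apply Lemma~\ref{lem:charge} with $\rho=2$ and $\mu=2n$.
\end{proof}

\subsection{Final Bound}

Lemmas~\ref{lem:cost}, \ref{lem:primary}, \ref{lem:private}, and~\ref{lem:shared} together give the following.

\begin{theorem}\label{thm:local}
Let $\kappa=\min(\eta^{1/3},\sqrt n)$. Under any pattern of withdrawals, the cost of \alg is
\begin{enumerate}
\item $O(\gamma(\kappa+\log^2n))\OPT$ if $R=\infty$, and
\item $O(\gamma(\kappa+R^2+\log n))\OPT$ if $R$ is finite and $\eta\le2^R$.
\end{enumerate}
\end{theorem}

\section{Combining Algorithms}\label{sec:combine}

The first bound in Theorem~\ref{thm:local} suits large errors, and the second suits small errors. As observed in~\cite{DFU}, we cannot simulate an unused algorithm on the side, since serving a request hides its deadline. Their remedy is to treat requests served by one algorithm as removed from the other, and to execute both algorithms' services. This requires the services to have comparable costs, which ours do not. We keep their removal idea and pair it with the standard rule of following whichever algorithm is cheaper so far.

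\begin{lemma}\label{lem:combine}
Let $\mathsf A_1$ and $\mathsf A_2$ be deterministic algorithms that act only at deadlines of pending requests. There is an algorithm with the following guarantee. On any input on which $\mathsf A_1$ or $\mathsf A_2$ costs at most $X$ under every pattern of withdrawals, it costs at most $2X$.
\end{lemma}
\begin{proof}
Send every arrival to both algorithms. Let $c_k$ be the amount paid so far for services of $\mathsf A_k$. When the deadline of a pending request is reached, compute the cost $p_k$ of the response that $\mathsf A_k$ would make. Execute the response with the smaller value of $c_k+p_k$. The other algorithm does not process this deadline, and the requests just served are withdrawn from it.

Each algorithm sees a legal run with withdrawals. Suppose $\mathsf A_1$ satisfies the bound $X$. At every deadline, $c_1+p_1$ is the cost of an initial part of such a run, so $c_1+p_1\le X$. Whenever $\mathsf A_2$ is chosen, $c_2+p_2\le c_1+p_1\le X$. Thus both totals remain at most $X$.
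\end{proof}

\subsection{Completing the Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine \alg with $R=\lceil6\log\log n\rceil$ and \alg with $R=\infty$, using Lemma~\ref{lem:combine}. Below, $R$ denotes the finite value, which satisfies $R^2=O(\log n)$.

If $\eta\le2^R$, the first copy costs $O(\gamma(\kappa+\log n))\OPT$. Otherwise $\eta>\log^6n$. Then $\log^2n=O(\kappa)$, and the second copy costs $O(\gamma\kappa)\OPT$.

Finally, no phase has rank above $1+\log n$. So each deadline leads to $O(\log n)$ sweeps, and each sweep makes $O(n)$ oracle calls.
\end{proof}

\section{Lower Bound}\label{sec:lb}

We prove the two terms of Theorem~\ref{thm:lb} separately. In both constructions every set costs~$1$, and $f(I)$ is the least number of sets that cover $I$. We may therefore regard an algorithm as buying one set at a time. The inputs are random and independent of the algorithm's random bits, so it suffices to consider deterministic algorithms. Repeating an input with fresh randomness makes any additive constant irrelevant.

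\subsection{Known Deadlines}

\begin{theorem}\label{thm:lb-log}
For every integer $L\ge2$, there is a set system with at most $4L^72^L$ elements on which every clairvoyant randomized algorithm has competitive ratio at least $L/8$.
\end{theorem}
\begin{proof}
Choose a prime $p$ with $L^2\le p\le2L^2$. Identify the times $0,\dots,2^L-1$ with the strings $\ell\in\{0,1\}^L$. A \emph{node} is a binary string $u$ of length less than $L$. For a string $w$, let $I_w$ be the real interval from the first to the last time that has prefix $w$. For a node $u$ and a vector $s$ over $\mathbb F_p$ of length at least $|u|$, define
\[
P_{u,s}(X)=\sum_{i=1}^{|u|}u_is_iX^{i-1}\ \in\ \mathbb F_p[X].
\]
This polynomial has degree less than $L$. It records exactly those $s_i$ for which $u_i=1$.

\paragraph{The set system.}
Elements are tuples $(u,y,k,x,z)$, where $u$ is a node, $y\in\{0,1\}^{L-|u|-1}$, and $k,x,z\in\mathbb F_p$. There are $L2^{L-1}p^3\le4L^72^L$ such tuples, and we discard those that lie in no set.

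There is a set $S(\ell,s)$ for each $\ell\in\{0,1\}^L$ and $s\in\mathbb F_p^L$. For each level $i\in\{1,\dots,L\}$, write $\ell=u\,\ell_i\,y$ with $|u|=i-1$. At this level the set contains the elements $(u,y,k,x,P_{u,s}(x))$ for all $x\in\mathbb F_p$ and for
\[
k=s_i\ \text{ if }\ell_i=0,\qquad\qquad\text{all }k\ne s_i\ \text{ if }\ell_i=1 .
\]

\paragraph{The input.}
Draw an independent uniform $\sigma_u\in\mathbb F_p$ for each node $u$. For a string $w$, let $\sigma(w)$ be the vector whose $i$th entry is $\sigma_u$ for the prefix $u$ of $w$ of length $i-1$, where $1\le i\le|w|$. For each node $u$ and all $y,k,x$, issue a request with window $I_u$ on the element
\[
\bigl(u,y,k,x,P_{u,\sigma(u)}(x)\bigr).
\]
The value $\sigma_u$ affects only the requests of nodes with prefix $u1$. None of them arrives before $I_{u1}$ begins.

An offline solution buys $S(\ell,\sigma(\ell))$ at each time $\ell$. It serves the request above at time $u0y$ if $k=\sigma_u$, and at time $u1y$ otherwise. Both times lie in $I_u$. Hence $\OPT\le2^L$.

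\paragraph{The online cost.}
Call a request of node $u$ \emph{critical} if $k=\sigma_u$. There are $L2^{L-1}p$ critical requests. We show that each purchase serves at most $4p$ of them in expectation.

Suppose the algorithm buys $S(\ell,s)$ at time $t$. At level $i$, with $u$ as above, the set serves at most $p$ critical requests, and it serves none unless $t\in I_u$. Each level with $t\in I_u$ falls under at least one of the following cases.
\begin{enumerate}
\item \emph{$P_{u,s}\ne P_{u,\sigma(u)}$.} The two polynomials agree at fewer than $L$ points. All such levels together serve at most $L^2\le p$ critical requests.
\item \emph{The polynomials are equal and $\ell_i=1$.} A critical request is served only if $s_i\ne\sigma_u$. In that event, at every later level the two polynomials differ in the coefficient of $X^{i-1}$. So at most one level of this kind serves critical requests, and it serves at most $p$.
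\item \emph{$\ell_i=0$ and $I_{u1}$ has begun by time $t$.} The nodes at later levels have prefix $u0$, so their intervals have ended. There is at most one level of this kind, and it serves at most $p$ critical requests.
\item \emph{$\ell_i=0$ and $I_{u1}$ has not begun.} A critical request is served only if $s_i=\sigma_u$. The value $\sigma_u$ is uniform and independent of everything the algorithm has seen, so this has probability $1/p$. All such levels together serve at most $L\le p$ critical requests in expectation.
\end{enumerate}
Thus, for each $m$, the expected number of critical requests served by the $m$th purchase is at most $4p$ times the probability that this purchase is made. Every critical request must be served. Summing over $m$, the expected number of purchases is at least $L2^{L-1}p/(4p)=L2^L/8$.
\end{proof}

\subsection{Predicted Deadlines}

\begin{theorem}\label{thm:lb-eta}
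For every integer $s\ge2$, there is a set system with $s^2$ elements on which every randomized algorithm has competitive ratio at least $s/12$, over inputs with $\eta\le s^3$.
\end{theorem}
\begin{proof}
The elements are $1,\dots,s^2$, and every subset of size $s$ is a set. There are $K\ge s$ rounds. Round $j\in\{0,\dots,K-1\}$ starts at time $t_j=j(s+1)$ with one request on each element $i$, predicted to expire at $t_j+i/s$. A uniformly random sequence of $s$ distinct elements is chosen, and their requests expire at times $t_j+1,\dots,t_j+s$. Call these requests \emph{urgent}. Every other request expires $K(s+1)$ time units after its prediction.

Two requests that are not urgent are never inverted. At any time, the urgent requests whose windows contain that time belong to a single round. So $\eta\le s\cdot s^2$. An offline solution buys one set per round and $s$ more sets at time $K(s+1)$. Hence $\OPT\le2K$.

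Let $Y$ be the number of sets the algorithm buys in a given round, and let $\beta=\Pr[Y<s/4]$. Consider one of the $s$ urgent deadlines, and suppose that fewer than $s/4$ sets were bought earlier in the round. These sets cover at most $s^2/4$ elements. Even given the earlier urgent elements, the next one is uniform among at least $s^2-s\ge s^2/2$ elements. So it forces a purchase with probability at least $1/2$. This gives $\mathbb E[Y]\ge\beta s/2$. We also have $\mathbb E[Y]\ge(1-\beta)s/4$. The two bounds imply $\mathbb E[Y]\ge s/6$, so the expected total cost is at least $Ks/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Apply Theorem~\ref{thm:lb-log} with the largest $L$ such that $4L^72^L\le n$, and give exact predictions. This yields $\Omega(\log n)$ with no inversions. If $s=\lfloor\min(\eta^{1/3},\sqrt n)\rfloor$ is at least $2$, Theorem~\ref{thm:lb-eta} yields $\Omega(s)$. Use whichever system gives the larger bound, padded with singleton sets to have $n$ elements.
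\end{proof}

\section{Conclusions and Future Work}

We have shown that the optimal competitive ratio for subadditive service costs with predicted deadlines is $\Theta(\log n+\min(\eta^{1/3},\sqrt n))$, and that unweighted set cover already attains it. Randomization does not improve the ratio, and the algorithm needs no estimate of the error.

Several questions remain. The set system in Theorem~\ref{thm:lb-log} has $n^{O(\log\log n)}$ sets. It therefore settles the dependence on the number of elements, but it does not close the gap in~\cite{T21} as measured by the number of sets. We do not know whether the $\log n$ term is needed for Steiner tree or facility location. More generally, it would be interesting to replace this term by the optimal clairvoyant ratio of the given cost function. Finally, our results concern deadlines, and extending them to general delay functions is open.

\end{document}
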